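# A short proof of the nonlinear stability of modulated fronts

Claude

*Autonomous unpublished manuscript*

## Abstract

A front whose rest states undergo a Turing bifurcation can turn into a modulated front, which connects two periodic patterns. For a Chaffee–Infante equation coupled to a Swift–Hohenberg equation, Gallay, Schneider and Uecker proved that such fronts are nonlinearly stable: a localized perturbation shifts the front and leaves behind a Gaussian modulation of the pattern. We give a short proof of their theorem, including the spectral and linear estimates. A near-identity change of variables removes the dangerous nonlinear terms without loss of derivatives. The perturbation is then bounded by a Poisson kernel in a single Duhamel estimate.

## Contents

1. Introduction
2. Main Results
3. Stability of the Turing pattern
4. The nonlinear stability proof

# 1 Introduction

A front or a pulse can carry a signal over a long distance only if it recovers from small disturbances. This requirement becomes delicate when the medium itself loses stability. Sandstede and Scheel [SS99, SS01] showed that a Turing bifurcation of the rest states can turn a travelling wave into a modulated one, which is time-periodic in a moving frame. Its linearization has no spectral gap, so nonlinear stability needs a separate argument.

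Gallay, Schneider and Uecker [GSU04] supplied that argument for the model

$$
\begin{aligned}
\partial_t u&=\partial_x^2u+\tfrac12(u-c_0)(1-u^2)+v,\\
\partial_t v&=-(1+\partial_x^2)^2v+\varepsilon^2v-v^3-\gamma v(1-u^2),
\end{aligned}\tag{1}
$$

where $x\in\mathbb R$, $0<c_0<1$, the coupling $\gamma>0$ is small and fixed, and $\varepsilon>0$ is the bifurcation parameter. The difficulty lies behind the front. Perturbations of the pattern there decay only like $t^{-1/2}$, which is too slow to control general quadratic and cubic terms. Following [Sch96, ES02], the proof in [GSU04] separates critical and stable Bloch modes, computes cancellations in the convolution kernels of the nonlinearity, and iterates a renormalization map through a sequence of function spaces.

Other approaches to periodic patterns have since been developed for reaction-diffusion systems. Johnson and Zumbrun [JZ11] compose the solution with a phase modulation. The resulting equation is quasilinear, and the lost derivatives are recovered by a nonlinear damping estimate. Jung [Jun12] obtains pointwise bounds and heat kernel asymptotics in this framework, which also underlies recent work on pattern-forming fronts [ACdR26]. Scheel and Wu [SW15] obtain decay by conjugating the equation to a lattice system, with one phase per period and matching conditions between the cells.

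The proof given here needs no renormalization, kernel computation, damping estimate or lattice system. We read off the phase by a local average, so that it is automatically smooth, and insert it into the pattern rather than into the solution. The cancellations then follow from Taylor's formula. One linear lemma gives all the diffusive decay rates, and the nonlinear estimate closes in a weighted supremum norm.

# 2 Main Results

We write (1) for $U=(u,v)$ as

$$
\partial_tU=LU+N(U),\qquad L=\operatorname{diag}\big(\partial_x^2,\,-(1+\partial_x^2)^2\big).\tag{2}
$$

It has the front solution $U_h(x-c_0t)$, where $U_h=(h,0)$ and $h(\xi)=\tanh(\xi/2)$. Note that $h'=\frac12(1-h^2)$ and $h''=-hh'$.

The theorem concerns the following solutions, which exist for small $\varepsilon>0$ [GSU04, Theorems 2.3 and 2.6, Section 3.1]. First, even $2\pi$-periodic equilibria $U^\pm_{\rm per}$ bifurcate from $(\pm1,0)$. We write $P=U^-_{\rm per}$, so that

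$$
P(x)=(-1,0)+\varepsilon a\,\mathbf e\cos x+O(\varepsilon^2),\qquad \mathbf e=\big(\tfrac1{2+c_0},1\big),\quad a>0.\tag{3}
$$

Second, there is a modulated front. This is a solution $U_{\rm mf}(x-ct,x)$, $t\in\mathbb R$, whose profile is $2\pi$-periodic in the second argument and, after a translation, satisfies

$$
|U_{\rm mf}(\xi,x)-U_h(\xi)|\le C\varepsilon,\qquad |c-c_0|\le C\varepsilon^2,\tag{4}
$$

$$
\begin{aligned}
|U_{\rm mf}(\xi,x)-U^+_{\rm per}(x+x_+)|&\le C_\varepsilon e^{-\beta_1\xi},&&\xi\ge0,\\
|U_{\rm mf}(\xi,x)-P(x)|&\le C_\varepsilon e^{2\kappa\xi},&&\xi\le0.
\end{aligned}\tag{5}
$$

Here $C,\beta_1>0$ are independent of $\varepsilon$, while $C_\varepsilon$, $x_+$ and $\kappa>0$ may depend on it. This description of the solutions is all that we take from [GSU04].

**Theorem 2.1** *Let $\beta>0$ satisfy $4\beta+8\beta^3<c_0$, and let $0<\theta<\frac12$. For each sufficiently small $\varepsilon>0$ there are $C,\nu,\delta,d>0$ with the following property. If $\|(x^2+e^{\beta x})V_0\|_{H^1}\le\delta$, then (2) has a unique global solution with $U(x,0)=U_{\rm mf}(x,x)+V_0(x)$. It has the form*

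$$
U(x,t)=U_{\rm mf}(x-ct-q(t),x)+V(x,t),
$$

*and there are $q_*,V_*\in\mathbb R$ such that*

$$
\sup_{x\in\mathbb R}\Big|V(x,t)-\frac{V_*}{\sqrt t}\,e^{-x^2/(4dt)}P'(x)\Big|\le Ct^{-1/2-\theta},\qquad t\ge1,\tag{6}
$$

$$
|q(t)-q_*|+\sup_{\xi\in\mathbb R}|e^{\beta\xi}V(\xi+ct,t)|\le Ce^{-\nu t},\qquad t\ge0.\tag{7}
$$

**Proof.** See section 4. □

**Remark 2.2** *Theorem 2.8 of [GSU04] is the case $\theta=\frac14$, with the $H^2$ norm in place of the $H^1$ norm. The better rates are announced in Remark 2.9 of that paper. The weights $\beta\in(0,\beta_0)$ allowed there must stabilize the essential spectrum of $U_h$. In the weighted space this spectrum reaches the line $\Re\lambda=\varepsilon^2-c_0\beta+4\beta^2+8\beta^4$, so all those weights satisfy our condition.*

Several ideas in the proof are borrowed. Exponential weights go back to Sattinger [Sat77], and treating the front as an exponentially decaying force on the pattern is the strategy of [ES02, GSU04]. Modulation of phase and wave number is developed in [DSSS09, SSSU12]. Inserting the phase into the pattern is known as forward modulation. In [Zum22], and with a wave number correction in [AdR26], it serves to derive damping estimates, whereas here it gives the decay itself. Our change of variables is closest in spirit to the normal form of [SW15], and pointwise iteration for algebraically decaying data appears in [Jun12]. Moving the front by a feedback law is as in [Sta13].

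Section 3 treats the pattern $P$ under a decaying force, and section 4 reduces Theorem 2.1 to that problem. We use without proof the standard theory of analytic perturbations [Kat66], analytic semigroups [Hen81] and interior parabolic regularity [Fri64]. Solutions are bounded and continuous on compact time intervals, and are understood in the mild sense.

# 3 Stability of the Turing pattern

## 3.1 Bloch waves

Let $\mathcal M=L+DN(P)$. For $\ell\in\mathbb C$, let $\mathcal M(\ell)=e^{-i\ell x}\mathcal Me^{i\ell x}$ act on continuous $2\pi$-periodic functions. These operators have compact resolvent and generate compact analytic semigroups, which depend analytically on $\ell$. We locate their spectrum by the classical two-mode reduction, see for instance [Mie97].

**Lemma 3.1** *Let $\varepsilon>0$ be small. For $\ell\in[-\frac12,\frac12]$ all eigenvalues of $\mathcal M(\ell)$ have negative real part, except for an algebraically simple eigenvalue $0$ at $\ell=0$. Its analytic continuation satisfies $\lambda(\ell)=-d\ell^2+O(\ell^4)$ with $d>0$.*

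**Proof.** Among even functions, $P$ bifurcates from a simple eigenvalue which crosses zero transversally in the parameter $\varepsilon^2$. The bifurcating equilibria therefore form a single curve, analytic in the amplitude [CR71]. By (3), $\varepsilon$ is an analytic parameter on this curve. By uniqueness, changing the sign of $\varepsilon$ translates $P$ by $\pi$.

For $\varepsilon=0$ the eigenvalues of $\mathcal M(\ell)$ are

$$
-(n+\ell)^2-1-c_0\quad\text{and}\quad-(1-(n+\ell)^2)^2,\qquad n\in\mathbb Z.
$$

They are negative, except for a double zero at $\ell=0$, $n=\pm1$. Since $\mathcal M(\ell)$ changes by a bounded operator of size $O(\varepsilon)$, it suffices to study these two eigenvalues for small $(\varepsilon,\ell)$. Let $E$ be their spectral projection. Let $K(\varepsilon,\ell)$ be the matrix of $\mathcal M(\ell)$ in the basis $E(\mathbf e\sin x),E(\mathbf e\cos x)$ of its range. This matrix is analytic and has the following properties.

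i) Translation by $\pi$ shows that $K$ is even in $\varepsilon$.

ii) Reflection and complex conjugation give $K(\varepsilon,-\ell)=JK(\varepsilon,\ell)J=\overline{K(\varepsilon,\ell)}$ for real $\ell$, where $J=\operatorname{diag}(-1,1)$. Thus the trace and determinant are real and even in $\ell$, and $K(\varepsilon,0)$ is diagonal.

iii) For $\varepsilon=0$, the vectors $E(\mathbf e\,e^{\pm ix})$ are eigenvectors with eigenvalues $-(\ell^2\pm2\ell)^2$. Hence $K(0,\ell)=-4\ell^2I+O(\ell^3)$.

iv) We have $K(\varepsilon,0)=\operatorname{diag}(0,-2\varepsilon^2+O(\varepsilon^3))$. The first entry vanishes because $\mathcal MP'=0$. For the second, differentiate the equation for $P$ in $\varepsilon$ to get

$$
\mathcal M\partial_\varepsilon P=-2\varepsilon^2(0,a\cos x)+O(\varepsilon^3),
$$

and apply $E$. Both $E\partial_\varepsilon P$ and $E(0,a\cos x)$ equal $a\mathbf e\cos x+O(\varepsilon)$, since $(\cos x,0)$ is a stable eigenvector at $\varepsilon=0$.

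By i), the Taylor series of $K$ has no $\varepsilon\ell$ term. Writing $O_3=O(|\varepsilon|^3+|\ell|^3)$, we obtain $K=\operatorname{diag}(-4\ell^2,-2\varepsilon^2-4\ell^2)+O_3$. The determinant is divisible by $\ell^2$, by ii) and iv). Therefore

$$
\operatorname{tr}K=-2\varepsilon^2-8\ell^2+O_3,\qquad \det K=\ell^2\,(8\varepsilon^2+16\ell^2+O_3).
$$

The trace is negative, and the determinant is positive unless $\ell=0$. This proves the first claim. For fixed $\varepsilon$, the small root is $\lambda=\det K/\operatorname{tr}K+O(\ell^4)$, which gives the second claim with $d=4+O(\varepsilon)$. □

For the rest of section 3 we fix $\varepsilon$ and allow constants to depend on it. Let $\langle\cdot\rangle$ be the mean over a period, and set $\zeta=P'/\langle|P'|^2\rangle$. We normalize the eigenfunction $\varphi_\ell$ of $\lambda(\ell)$ by $\langle\zeta\cdot\varphi_\ell\rangle=1$. Then $\varphi_{-\ell}=\overline{\varphi_\ell}$ for real $\ell$. Hence $\varphi_\ell=P'+i\ell\chi+O(\ell^2)$, where $\chi$ is real, smooth and periodic, and $\langle\zeta\cdot\chi\rangle=0$. Locally uniformly in $x$,

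$$
e^{i\ell x}\varphi_\ell=\Phi_0+i\ell\,\Phi_1+O(\ell^2),\qquad \Phi_0=P',\quad\Phi_1=xP'+\chi.\tag{8}
$$

Since $\lambda(\ell)=O(\ell^2)$, we have $\mathcal M\Phi_0=\mathcal M\Phi_1=0$.

## 3.2 Linear stability

**Notation.** Let $X$ be the space of continuous functions $f$ with $x^2f(x)\to0$ as $|x|\to\infty$. For $t\ge0$ it carries the equivalent norms

$$
\|f\|_t=\sup_{x\in\mathbb R}\frac{|f(x)|}{p_t(x)},\qquad p_t(x)=\frac{\sqrt{1+t}}{1+t+x^2}.
$$

The function $p_t/\pi$ is the Poisson kernel of width $\sqrt{1+t}$, and widths add under convolution. Thus

$$
p_t\le(1+t)^{-1/2},\qquad|p_t'|\le p_t,\qquad p_t*p_s\le2\pi\,p_{t+s}.\tag{9}
$$

A linear operator $D$ on continuous functions is called *local* if it commutes with translation by $2\pi$ and satisfies $|Df(x)|\le C\sup_{|y-x|\le C}|f(y)|$. By (9), it is then bounded for $\|\cdot\|_t$, uniformly in $t$. We say that it has *order* $j\in\{0,1,2\}$ if $D\Phi_i=0$ for all $i<j$. Finally, let $g_t(x)=t^{-1/2}e^{-x^2/(4dt)}$.

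**Lemma 3.2** *If $D$ is local of order $j$, then for $f\in X$ and $0\le s\le t$,*

$$
\|De^{(t-s)\mathcal M}f\|_t\le C(1+t-s)^{-j/2}\|f\|_s.\tag{10}
$$

*Moreover, there is a real linear form $m$ on $X$ with $|m(f)|\le C\|f\|_s$ such that, if also $t\ge1$,*

$$
\|e^{(t-s)\mathcal M}f-m(f)\,g_tP'\|_{L^\infty}\le Ct^{-1/2-\theta}(1+s)^\theta\|f\|_s.\tag{11}
$$

**Proof.** Write the spectral projection of $\lambda(\ell)$ as $w\mapsto\varphi_\ell\,\varphi_\ell^*(w)$. There are $\ell_0,\eta>0$ such that, for $\ell=k+i\sigma$ with $|k|\le\frac12$ and $|\sigma|\le\eta$,

$$
e^{t\mathcal M(\ell)}=\mathbf 1_{|k|\le\ell_0}\,e^{\lambda(\ell)t}\varphi_\ell\,\varphi_\ell^*+O(e^{-\eta t})\tag{12}
$$

in operator norm, and $\Re\lambda(\ell)\le-\frac d2k^2+2d\sigma^2$ when $|k|\le\ell_0$. Indeed, take $\ell$ real and remove the critical eigenspace if $|\ell|\le\ell_0$. By Lemma 3.1, the compact operator $e^{\mathcal M(\ell)}$ then has spectral radius less than one, so some power of it has norm less than one. This persists for nearby complex $\ell$, and compactness gives (12).

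Suppose first that $f$ is supported in $[-2\pi,2\pi]$ and $|f|\le1$. Its Bloch transform $\hat f(\ell,x)=\sum_ne^{-i\ell(x+2\pi n)}f(x+2\pi n)$ is periodic in $x$, and $f=\int_{-1/2}^{1/2}e^{i\ell x}\hat f\,d\ell$. Hence

$$
e^{t\mathcal M}f=\int_{-1/2}^{1/2}e^{i\ell x}\,e^{t\mathcal M(\ell)}\hat f(\ell,\cdot)\,d\ell.\tag{13}
$$

The integrand is entire and $1$-periodic in $\ell$, so we may move the path to $\Im\ell=\sigma=\pm\eta(1+t)^{-1/2}$. By (8) and translation by periods, $|D(e^{i\ell x}\varphi_\ell)|\le C|\ell|^je^{-\sigma x}$. Inserting (12) and choosing the sign so that $\sigma x\ge0$, we find

$$
\begin{aligned}
|De^{t\mathcal M}f(x)|&\le Ce^{-|\sigma x|}\Big(\int_{-\ell_0}^{\ell_0}(|k|+|\sigma|)^je^{-dk^2t/2}\,dk+e^{-\eta t}\Big)\\
&\le C(1+t)^{-j/2}p_t(x).
\end{aligned}\tag{14}
$$

On the real path, the critical part of $e^{t\mathcal M(\ell)}\hat f$ is

$$
e^{-d\ell^2t}\varphi_0^*(\hat f(0,\cdot))\,P'+O\big((|\ell|+t\ell^4)e^{-d\ell^2t/2}\big).
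$$

Put $m(f)=\sqrt{\pi/d}\;\varphi_0^*(\hat f(0,\cdot))$. Evaluating the Gaussian integral in (13) gives

$$
\|e^{t\mathcal M}f-m(f)\,g_tP'\|_{L^\infty}\le C/t,\qquad t\ge\tfrac12.\tag{15}
$$

Now let $f\in X$ with $\|f\|_s=1$, and set $y_n=2\pi n$. The same formula defines $m(f)$, and $|m(f)|\le C\sum_np_s(y_n)\le C$. A partition of unity gives $f=\sum_nf_n$, where $f_n$ is supported within $2\pi$ of $y_n$ and $|f_n|\le Cp_s(y_n)$. Summing the translates of (14) proves (10), because (9) yields

$$
\sum_np_s(y_n)\,p_{t-s}(x-y_n)\le C\,(p_s*p_{t-s})(x)\le Cp_t(x).
$$

If $s\ge t/2$, then (11) holds because both terms on its left are $O(t^{-1/2})$. If $s\le t/2$, we sum the translates of (15) and use

$$
|g_{t-s}(x-y)-g_t(x)|\le \frac C{\sqrt t}\min\Big(1,\frac{|y|}{\sqrt t}+\frac st\Big)\le Ct^{-1/2-\theta}(s+y^2)^\theta.
$$

Since $2\theta<1$, we have $\sum_np_s(y_n)(s+y_n^2)^\theta\le C(1+s)^\theta$, and (11) follows. □

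## 3.3 Nonlinear stability

We begin by defining the phase of a perturbation. Let $\rho_0\in C_c^\infty(\mathbb R)$ be even with integral one, let $\rho_1=\frac1{2\pi}\mathbf 1_{[-\pi,\pi]}$, and set

$$
\Pi f=\rho_0*\rho_1*\rho_1*(\zeta\cdot f).
$$

For periodic $w$ we have $\rho_1*w=\langle w\rangle$ and $\rho_1*(xw)=x\langle w\rangle-(x\rho_1)*w$. The last term is periodic with mean zero, so a second convolution with $\rho_1$ removes it. Therefore

$$
\Pi\Phi_0=1,\qquad\Pi\Phi_1=x.
$$

With $Q=I-P'\Pi-\chi\,\partial_x\Pi$, it follows that

$$
D_0=(I,\Pi),\qquad D_1=\partial_x\Pi,\qquad D_2=\big(Q,\ \partial_x^2\Pi,\dots,\partial_x^5\Pi,\ \Pi\mathcal M,\ \partial_x\Pi\mathcal M\big)
$$

are local operators of orders $0$, $1$ and $2$. All derivatives here, including those in $\mathcal M$, are placed on the smooth kernel of $\Pi$.

Given $Z$, put $\psi=\Pi Z$ and $z=QZ$, so that $Z=\psi P'+\psi_x\chi+z$. Our change of variables is $V=Z+R(\psi)$, where

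$$
P^\psi=P(x+\psi)+\psi_x\,\chi(x+\psi),\qquad R(\psi)=P^\psi-P-\psi P'-\psi_x\chi.
$$

Thus $P+V=P^\psi+z$. The function $R$ depends smoothly on $(x,\psi,\psi_x)$ and vanishes to second order at $\psi=\psi_x=0$. The next lemma contains all the cancellations we need.

**Lemma 3.3** *If $\|Z\|_{L^\infty}\le1$ and $\psi=\Pi Z$, then*

$$
\mathcal N(Z)=LR(\psi)+N(P+Z+R(\psi))-N(P)-DN(P)Z
$$

*satisfies the pointwise bound*

$$
|\mathcal N(Z)|\le C\big(|D_1Z|^2+|D_0Z|\,|D_2Z|+|D_2Z|^2\big).
$$

**Proof.** Since $LP+N(P)=0$,

$$
\begin{aligned}
\mathcal N(Z)={}&\big[LP^\psi+N(P^\psi)-\mathcal M(\psi P'+\psi_x\chi)\big]\\
&+\big[N(P^\psi+z)-N(P^\psi)-DN(P)z\big].
\end{aligned}
$$

The second bracket is $O((|\psi|+|\psi_x|+|z|)|z|)$, which obeys the stated bound.

For the first, let $Y=(\partial_x^2\psi,\dots,\partial_x^5\psi)$. As (2) has constant coefficients, the chain rule gives

$$
LP^\psi+N(P^\psi)=H(x+\psi,\psi_x,Y),
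$$

where $H$ is smooth and periodic in its first argument. Translates of $P$ are equilibria, so $H(\cdot,0,0)=0$. Linearizing at $\psi=0$ shows that, for every smooth $\psi$,

$$
\mathcal M(\psi P'+\psi_x\chi)=\partial_2H(x,0,0)\,\psi_x+\partial_3H(x,0,0)\,Y.
$$

The choice $\psi(x)=x$ gives $\partial_2H(\cdot,0,0)=\mathcal M\Phi_1=0$. By Taylor's formula, the first bracket therefore equals

$$
\big(\partial_3H(x+\psi,0,0)-\partial_3H(x,0,0)\big)Y+O(\psi_x^2+|Y|^2),
$$

which is $O(|\psi||Y|+\psi_x^2+|Y|^2)$. □

**Proposition 3.4** *There is $C>0$ such that the following holds for all sufficiently small $r>0$. Let $0<T\le\infty$ and $0<\mu\le r$, and let $V,G\in C([0,T),X)$ satisfy*

$$
\partial_tV=LV+N(P+V)-N(P)+G,\tag{16}
$$

$$
\|V(0)\|_0\le\mu,\qquad\|G(t)\|_t\le\mu(1+t)^{-3/2},\qquad\|V(t)\|_t\le r.
$$

*Then $\|V(t)\|_t\le C\mu$ on $[0,T)$. If $T=\infty$, then (6) holds for some $V_*\in\mathbb R$.*

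**Proof.** We first invert the change of variables. Let $X^1=\{\psi:\psi,\psi_x\in X\}$, with norms $\|\psi\|_t+\|\psi_x\|_t$. The map $\psi\mapsto\Pi R(\psi)$ is $C^1$ on $X^1$, and its Lipschitz constant on a ball of radius $O(r)$ is $O(r)$, uniformly in $t$. By contraction, the equation

$$
\psi+\Pi R(\psi)=\Pi V(t)
$$

has a unique small solution $\psi(t)$, of norm at most $C\|V(t)\|_t$. By (16), $\Pi V$ belongs to $C^1([0,T),X^1)$. So does $\psi$, by the implicit function theorem.

Set $Z=V-R(\psi)$. Then $\psi=\Pi Z$ and $\frac12\|V\|_t\le\|Z\|_t\le2\|V\|_t$. Equation (16) becomes

$$
\partial_tZ=\mathcal MZ+F,\qquad F=G+\mathcal N(Z)-\partial_tR(\psi)\in C([0,T),X),
$$

so that

$$
Z(t)=e^{t\mathcal M}Z(0)+\int_0^te^{(t-s)\mathcal M}F(s)\,ds.\tag{17}
$$

Consider the continuous function

$$
\Theta(t)=\sup_{0\le s\le t}\ \sum_{j=0}^2(1+s)^{j/2}\|D_jZ(s)\|_s,
$$

which satisfies $\Theta(0)\le C\mu$. Lemma 3.3 and $p_t\le(1+t)^{-1/2}$ give $\|\mathcal N(Z)\|_t\le C\Theta^2(1+t)^{-3/2}$. Next,

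$$
|\partial_tR(\psi)|\le C(|\psi|+|\psi_x|)(|\psi_t|+|\psi_{xt}|),\qquad\psi_t=\Pi\mathcal MZ+\Pi F.
$$

Here $|\psi|+|\psi_x|\le C\min(\Theta,r)(1+t)^{-1/2}$, while $\Pi\mathcal M$ and $\partial_x\Pi\mathcal M$ are components of $D_2$. Hence

$$
\|\partial_tR(\psi)\|_t\le C\Theta^2(1+t)^{-3/2}+Cr\|F\|_t.
$$

For small $r$ the last term can be absorbed, and we obtain

$$
\|F(t)\|_t\le C\big(\mu+\Theta(t)^2\big)(1+t)^{-3/2}.\tag{18}
$$

Now apply $D_j$ to (17), and use (10), (18) and

$$
\int_0^t(1+t-s)^{-j/2}(1+s)^{-3/2}\,ds\le C(1+t)^{-j/2},\qquad j=0,1,2.
$$

This gives $\Theta\le C(\mu+\Theta^2)$. Since $\mu\le r$ is small, continuity implies $\Theta\le2C\mu$ on $[0,T)$, which proves the first claim.

If $T=\infty$, set $V_*=m(Z(0))+\int_0^\infty m(F(s))\,ds$. By (11), (17) and (18), for $t\ge1$,

$$
\begin{aligned}
\|Z(t)-V_*g_tP'\|_{L^\infty}\le{}& Ct^{-1/2-\theta}\Big(1+\int_0^t(1+s)^{\theta-3/2}ds\Big)\\
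&+Ct^{-1/2}\int_t^\infty(1+s)^{-3/2}ds.
\end{aligned}
$$

The right-hand side is $O(t^{-1/2-\theta})$. As $|V-Z|=|R(\psi)|\le C/t$, this proves (6). □

# 4 The nonlinear stability proof

## 4.1 The idea

In the frame $\xi=x-ct$ perturbations drift to the left, so they should decay exponentially in the space $L^2_b$ with norm $\|e^{b\xi}f\|_{L^2}$. The only obstruction is the translation mode of the front, which we damp by the choice of $q$. The front then enters (16) as an exponentially decaying force.

Write

$$
U^q(x,t)=U_{\rm mf}(x-ct-q,x),\qquad\Gamma^q(x,t)=\partial_1U_{\rm mf}(x-ct-q,x).
$$

For constant $q$, the function $U^q(x,t)=U^0(x,t+q/c)$ solves (2). Hence $V=U-U^{q(t)}$ satisfies

$$
\partial_tV=LV+N(U^q+V)-N(U^q)+\dot q\,\Gamma^q.\tag{19}
$$

We define $q$ by the scalar differential equation

$$
\dot q=-\omega(V),\quad q(0)=0,\qquad\text{where}\quad\omega(u)=\frac{\int e^{c\xi}h'u\,d\xi}{\int e^{c\xi}(h')^2\,d\xi}.\tag{20}
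$$

On vectors, $\omega$ acts on the first component. Since $\frac12e^{-|\xi|}\le h'\le2e^{-|\xi|}$ and $0<c<1$, the form $\omega$ is bounded on $L^\infty$ and on $L^2_b$ for $0<b<1$.

In the moving frame, the leading part of (19) is the operator

$$
\Lambda(u,v)=\big(Au-\omega(u)h'+v,\ Sv\big),
$$

where

$$
A=\partial_\xi^2+c\partial_\xi+\tfrac12(1+2ch-3h^2),\qquad S=-(1+\partial_\xi^2)^2+c\partial_\xi-\gamma(1-h^2).
$$

More precisely,

$$
L+c\partial_\xi+DN(U_h)-U_h'\,\omega=\Lambda+\operatorname{diag}\big((c_0-c)h,\ \varepsilon^2\big).\tag{21}
$$

## 4.2 The weighted estimates

In this subsection, constants other than $C_\varepsilon$ and $\kappa$ are independent of small $\varepsilon$. We decrease $\kappa$ in (5) so that $\kappa\le\min(\beta,\beta_1)$.

**Lemma 4.1** *For each $b\in(0,\beta]$ there are $C,\nu,\delta_0>0$ with the following property. If $B(t)$ is a strongly continuous family of operators on $L^2_b$ of norm at most $\delta_0$, then the evolution operator of $\Lambda+B(t)$ from time $s$ to time $t\ge s$ has norm at most $Ce^{-\nu(t-s)}$.*

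**Proof.** By Gronwall's lemma we may assume $B=0$. As $\Lambda$ is triangular, it suffices to treat its diagonal entries.

For $S$, we drop the term $-\gamma(1-h^2)\le0$ and use Plancherel's theorem, together with

$$
\Re\big[-(1+(ik-b)^2)^2+c(ik-b)\big]=4b^2+8b^4-cb-(k^2-1-3b^2)^2.
$$

This gives $(Sv,v)_{L^2_b}\le(4b^2+8b^4-cb)\|v\|_{L^2_b}^2$. The coefficient is negative for small $\varepsilon$, by the assumption on $\beta$.

For the other entry we use the classical Darboux factorization $A=(\partial_\xi+c-h)(\partial_\xi+h)$. The right factor annihilates $h'$, and the adjoint of the left factor annihilates $e^{c\xi}h'$. So if $\partial_tu=Au-\omega(u)h'$ and $y=(\partial_\xi+h)u$, then

$$
\frac{d}{dt}\omega(u)=-\omega(u),\qquad\partial_ty=\partial_\xi^2y+c\partial_\xi y-\tfrac12(1-2ch+h^2)\,y.
$$

Since $1-2ch+h^2\ge0$, we have $\frac12\frac d{dt}\|y\|_{L^2_b}^2\le-b(c-b)\|y\|_{L^2_b}^2$. Parabolic smoothing gives $\|y(1)\|_{L^2_b}\le C\|u(0)\|_{L^2_b}$. Thus $\omega(u)$ and $y$ both decay exponentially.

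They determine $u$ through

$$
u=w+\big(\omega(u)-\omega(w)\big)h',\qquad w(\xi)=\int_0^\xi\frac{h'(\xi)}{h'(\xi')}\,y(\xi')\,d\xi'.
$$

The kernel is at most $4e^{-|\xi-\xi'|}$ and $b<1$, so Young's inequality gives $\|w\|_{L^2_b}\le C\|y\|_{L^2_b}$. Hence $u$ decays exponentially as well. □

**Lemma 4.2** *For $|q|\le1$ and all $t$,*

$$
|\Gamma^q|\le C_\varepsilon e^{-\kappa|\xi|},\qquad\|\Gamma^q-U_h'\|_{L^2_\beta}\le C(\varepsilon+|q|).
$$

**Proof.** By translation it suffices to take $q=0$. The bounded solution $U^0$ is defined for all times, so it is smooth, with derivatives bounded uniformly in $\varepsilon$. Each of the differences

$$
U^0-P,\qquad U^0-U^+_{\rm per}(\cdot+x_+),\qquad U^0-U_h(x-ct)
$$

solves a linear parabolic system with smooth bounded coefficients, the last one with source $(c-c_0)U_h'$. Interior estimates bound the time derivative of such a solution by its supremum over a unit neighbourhood and a $C^k$ norm of the source. Since $\Gamma^0=-c^{-1}\partial_tU^0$, it follows from (4) and (5) that

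$$
|\Gamma^0|\le C_\varepsilon\min(e^{-\beta_1\xi},e^{2\kappa\xi}),\qquad|\Delta|\le C\varepsilon,\quad\text{where }\Delta=\Gamma^0-U_h'.
$$

This proves the first bound.

The function $\Gamma^0$ solves the linearization of (2) at $U^0$. Using (21) and $\Lambda U_h'=-U_h'$, we find in the moving frame

$$
\partial_t\Delta=(\Lambda+B)\Delta+\big(B+\omega(\Delta)\big)U_h',
$$

where $B$ is multiplication by a matrix of size $O(\varepsilon)$. The source is bounded pointwise by $C\varepsilon h'$. For $b=\min(\beta,\beta_1/2)$, the function $\Delta$ is bounded in $L^2_b$ uniformly in $t\in\mathbb R$. By Lemma 4.1, it therefore equals the Duhamel integral of the source over $(-\infty,t]$. By Lemma 4.1 again, this integral also converges in $L^2_\beta$, where it is continuous in $t$ and has norm at most $C\varepsilon$. □

## 4.3 Conclusion

We now prove Theorem 2.1. By Sobolev's inequality,

$$
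\|V_0\|_0+\|V_0\|_{L^2_\beta}+\|e^{\beta x}V_0\|_{L^\infty}\le C\delta.
$$

Equation (2) has a unique local solution $U$, which continues as long as it stays bounded. The right-hand side $-\omega(U-U^q)$ of (20) is Lipschitz in $q$, so $q$ exists on the same interval.

The difference $U-U^0$ solves a linear equation with bounded coefficients, and is therefore continuous in time with values in $X\cap L^2_\beta$. By Lemma 4.2, so is $U^0-U^q=\int_0^q\Gamma^{q'}dq'$ while $|q|\le1$, and hence so is $V$. For small $r\in(0,1)$, let $[0,T)$ be the maximal interval on which $U$ exists and

$$
|q(t)|+\|V(t)\|_t<r.\tag{22}
$$

We have $T>0$ if $\delta$ is small compared with $r$.

**a) Decay near the front.** By (19)–(21), in the moving frame $\partial_tV=(\Lambda+B(t))V$ on $[0,T)$. Here $B(t)$ is the sum of $-(\Gamma^q-U_h')\,\omega$ and a multiplication operator of size $O(\varepsilon+r)$. By Lemma 4.2, its norm on $L^2_\beta$ is at most $C(\varepsilon+r)$, with $C$ independent of $\varepsilon$.

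We fix first $\varepsilon$ and then $r$ so small that Lemma 4.1 and Proposition 3.4 apply. From now on, constants may depend on these choices. Lemma 4.1 and (20) give

$$
\|V(t)\|_{L^2_\beta}+|\dot q(t)|\le C\delta e^{-\nu t}.\tag{23}
$$

By (19), $e^{\beta\xi}V$ then solves a parabolic system with constant coefficients and a source of size $C\delta e^{-\nu t}$ in $L^2$. For times $\tau\le1$, the semigroup of this system is bounded on $L^\infty$ and maps $L^2$ to $L^\infty$ with norm at most $C\tau^{-1/4}$. Duhamel's formula on $[\max(0,t-1),t]$ yields

$$
\|e^{\beta\xi}V(t)\|_{L^\infty}\le C\delta e^{-\nu t}.\tag{24}
$$

**b) Decay behind the front.** In the original frame, (19) has the form (16) with

$$
G=N(U^q+V)-N(U^q)-N(P+V)+N(P)+\dot q\,\Gamma^q.
$$

Thus $|G|\le C|U^q-P|\,|V|+|\dot q|\,|\Gamma^q|$. By (4) and (5), $|U^q-P|\le C\min(1,e^{2\kappa\xi})$. Since $|V|\le1$ and $\kappa\le\beta$, estimate (24) gives

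$$
|V|\le|V|^{\kappa/\beta}\le C(\delta e^{-\nu t})^{\kappa/\beta}e^{-\kappa\xi}.
$$

Together with (23) and Lemma 4.2, this shows that

$$
|G|\le C(\delta e^{-\nu t})^{\kappa/\beta}e^{-\kappa|\xi|}.
$$

As $1/p_t(x)\le C(1+t)^{3/2}(1+\xi^2)$, we obtain $\|G(t)\|_t\le C\delta^{\kappa/\beta}(1+t)^{-3/2}$. For small $\delta$, Proposition 3.4 applies with $\mu=C\delta^{\kappa/\beta}$. Combined with (23), it gives

$$
|q(t)|+\|V(t)\|_t\le C\delta^{\kappa/\beta}\le r/2\qquad\text{on }[0,T).
$$

This improves (22), so $T=\infty$. Estimate (6) now follows from Proposition 3.4. Estimate (7) follows from (23) and (24), with $q_*=\int_0^\infty\dot q\,dt$. □

# References

[ACdR26] M. Avery, P. Carter, B. de Rijk. Selection of pushed pattern-forming fronts in the FitzHugh–Nagumo system. arXiv:2603.24851, 2026.

[AdR26] J. Alexopoulos, B. de Rijk. Nonlinear stability of periodic wave trains in the FitzHugh–Nagumo system against fully nonlocalized perturbations. *J. Differential Equations* 457, 114013, 2026.

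[CR71] M. G. Crandall, P. H. Rabinowitz. Bifurcation from simple eigenvalues. *J. Funct. Anal.* 8, 1971.

[DSSS09] A. Doelman, B. Sandstede, A. Scheel, G. Schneider. The dynamics of modulated wave trains. *Mem. Amer. Math. Soc.* 199, 2009.

[ES02] J.-P. Eckmann, G. Schneider. Non-linear stability of modulated fronts for the Swift–Hohenberg equation. *Comm. Math. Phys.* 225, 2002.

[Fri64] A. Friedman. *Partial Differential Equations of Parabolic Type.* Prentice-Hall, 1964.

[GSU04] Th. Gallay, G. Schneider, H. Uecker. Stable transport of information near essentially unstable localized structures. *Discrete Contin. Dyn. Syst. Ser. B* 4, 2004. arXiv:math/0306335.

[Hen81] D. Henry. *Geometric Theory of Semilinear Parabolic Equations.* Springer, 1981.

[Jun12] S. Jung. Pointwise asymptotic behavior of modulated periodic reaction-diffusion waves. *J. Differential Equations* 253, 2012. arXiv:1112.0663.

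[JZ11] M. A. Johnson, K. Zumbrun. Nonlinear stability of spatially-periodic traveling-wave solutions of systems of reaction-diffusion equations. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 28, 2011.

[Kat66] T. Kato. *Perturbation Theory for Linear Operators.* Springer, 1966.

[Mie97] A. Mielke. Instability and stability of rolls in the Swift–Hohenberg equation. *Comm. Math. Phys.* 189, 1997.

[Sat77] D. H. Sattinger. Weighted norms for the stability of traveling waves. *J. Differential Equations* 25, 1977.

[Sch96] G. Schneider. Diffusive stability of spatial periodic solutions of the Swift–Hohenberg equation. *Comm. Math. Phys.* 178, 1996.

[SS99] B. Sandstede, A. Scheel. Essential instability of pulses and bifurcations to modulated travelling waves. *Proc. Roy. Soc. Edinburgh Sect. A* 129, 1999.

[SS01] B. Sandstede, A. Scheel. Essential instabilities of fronts: bifurcation, and bifurcation failure. *Dyn. Syst.* 16, 2001.

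[SSSU12] B. Sandstede, A. Scheel, G. Schneider, H. Uecker. Diffusive mixing of periodic wave trains in reaction-diffusion systems. *J. Differential Equations* 252, 2012. arXiv:1106.4342.

[Sta13] W. Stannat. Stability of travelling waves in stochastic Nagumo equations. Preprint, 2013.

[SW15] A. Scheel, Q. Wu. Diffusive stability of Turing patterns via normal forms. *J. Dynam. Differential Equations* 27, 2015. arXiv:1303.2418.

[Zum22] K. Zumbrun. Forward-modulated damping estimates and nonlocalized stability of periodic Lugiato–Lefever waves. arXiv:2203.01770, 2022.
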